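\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wdim}{w.dim}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Short proofs for Pr\"ufer conditions in trivial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakkari, Kabbaj and Mahdou determined when the trivial extension of a domain by a larger domain is Pr\"ufer, Gaussian or arithmetical, and showed that its weak dimension is infinite. This note gives a short proof of their theorem which uses neither the transfer theorems of Bazzoni and Glaz nor Tsang's description of local Gaussian rings. The two other theorems of their paper also receive direct proofs. In one of them a hypothesis on minimal generating sets is removed. For the other, we include a short proof of the theorem of Loper, Roitman and Lucas on the content of a Gaussian polynomial.
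\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings are commutative and have an identity. An ideal is \emph{regular} if it contains a regular element, that is, a non-zerodivisor. An ideal $I$ of a ring $T$ is \emph{invertible} if $II^{-1}=T$ or, equivalently, if $IJ=rT$ for some ideal $J$ and some regular $r$. Such an ideal can be cancelled from a product of ideals. The \emph{content} $c(f)$ of $f\in T[X]$ is the ideal generated by its coefficients, and $f$ is \emph{Gaussian} if $c(fg)=c(f)c(g)$ for all $g\in T[X]$.

The domains whose nonzero finitely generated ideals are invertible go back to Pr\"ufer's work of 1932. Their many characterizations cease to be equivalent in the presence of zerodivisors (see \cite{BG}). Three of the resulting notions concern us. A ring is (1) \emph{arithmetical} if its finitely generated ideals are locally principal; (2) \emph{Gaussian} if all polynomials over it are Gaussian; (3) \emph{Pr\"ufer} if its finitely generated regular ideals are invertible. They are related by
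\begin{center}
Arithmetical $\Rightarrow$ Gaussian $\Rightarrow$ Pr\"ufer.
\end{center}

In 2008, Bakkari, Kabbaj and Mahdou \cite{BKM} studied these conditions, along with the weak global dimension $\wdim$, in trivial ring extensions. The aim of this note is to prove their results more simply. Apart from Nakayama's lemma, the functoriality of $\Tor$ and, in the last section, Hilbert's basis theorem, we rely on one textbook fact: \emph{the invertible ideals are exactly the finitely generated, regular, locally principal ideals.} It shows that arithmetical rings are Pr\"ufer. It also shows that a domain is Pr\"ufer as soon as its nonzero two-generated ideals are invertible, by induction on the number of generators in each localization.

For a ring $A$ and an $A$-module $E$, we write the trivial extension as
\[R=A\propto E=A\oplus E\eps,\qquad (a+e\eps)(a'+e'\eps)=aa'+(ae'+a'e)\eps,\]
and we put $N:=E\eps$. Thus $N^{2}=0$ and $R/N=A$, and the maximal ideals of $R$ are the ideals $\m+N$ with $\m$ maximal in $A$. The ideals of $R$ inside $N$ are the $L\eps$ with $L$ a submodule of $E$, and $R$ acts on them through $A$. By Nakayama's lemma, $L\eps$ is therefore finitely generated and locally principal exactly when the $A$-module $L$ is finitely generated and locally cyclic. For a ring $C$, we write $C[\eps]$ for the ring of dual numbers $C\propto C$.

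Section~\ref{s:2} proves the main theorem of \cite{BKM}, which concerns $A\propto B$ for domains $A\subseteq B$. The Pr\"ufer and Gaussian conditions are handled together, by cancelling one ideal. The weak dimension is read off from the inclusions $A[\eps]\subseteq A\propto B\subseteq B[\eps]$. That section does not depend on the later ones.

Section~\ref{s:3} treats the second theorem of \cite{BKM}, in which $A$ is local and $E$ is a vector space over the residue field. The same lemmas apply, and they give infinite weak dimension with no assumption on the maximal ideal.

Section~\ref{s:4} treats the third theorem, on contents of Gaussian polynomials. Its difficulty lies in the solution of Kaplansky's conjecture by Loper and Roitman \cite{LR} and Lucas \cite{Lu}, which \cite{BKM} quotes. We prove that result as well.

\section{Extensions by a larger domain}\label{s:2}

This section is devoted to \cite[Theorem 2.1]{BKM}. The original proof passes to the total ring of quotients and applies theorems of Bazzoni and Glaz \cite{BG}. Criteria valid for arbitrary modules are also available. Anderson and Winders \cite[Theorem 4.16]{AW} describe the Pr\"ufer and the arithmetical trivial extensions (see also \cite[Section 25]{H}). In 2015, Couchot \cite[Corollaries 1.4 and 2.2]{C} described the arithmetical and the Gaussian ones. Remark~\ref{r:compare} compares the arguments.

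\begin{thm}[Bakkari--Kabbaj--Mahdou]\label{t:main}
Suppose $A$ is a subring of a domain $B$. Put $K:=\qf(A)\subseteq\qf(B)$ and $R:=A\propto B$.
\begin{enumerate}
\item The following are equivalent: $R$ is Gaussian; $R$ is Pr\"ufer; $A$ is a Pr\"ufer domain and $K\subseteq B$.
\item $R$ is arithmetical exactly when $A$ is a Pr\"ufer domain and $B=K$.
\item The weak global dimension of $R$ is infinite.
\end{enumerate}
\end{thm}

We use three lemmas. The first two are classical (see \cite{T} and \cite[Section 28]{Gi}); their proofs are included so that no result on Gaussian rings has to be assumed.

\begin{lemma}\label{l:two}
If $T$ is a Gaussian ring, $a,b\in T$ and $a$ is regular, then the ideal $(a,b)$ is invertible.
\end{lemma}

\begin{proof}
Taking contents in $(aX+b)(aX-b)=a^{2}X^{2}-b^{2}$ gives $ab=ra^{2}+sb^{2}$ for some $r,s\in T$. Then
\[(aX-b)(saX+sb-a)=a^{2}(sX^{2}-X+r),\]
and taking contents again gives $(a,b)(sa,sb-a)=a^{2}T$.
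\end{proof}

\begin{lemma}\label{l:gauss}
A polynomial $f\in T[X]$ with invertible content is Gaussian.
\end{lemma}

\begin{proof}
Put $I:=c(f)$ and $J:=c(g)$, and suppose $c(fg)\neq IJ$. As $IJ$ is finitely generated, there are a maximal ideal $\m$ and a nonzero linear map $\lambda\colon IJ\to T/\m$ that kills $c(fg)$. Since $I$ is locally principal, $I=aT+\m I$ for some $a$. Write $f\equiv af_{1}$ modulo $(\m I)[X]$. Applying $\lambda$ to coefficients yields $0=\lambda(fg)=\overline{f_{1}}\cdot\lambda(ag)$ in the domain $(T/\m)[X]$. If $\overline{f_{1}}=0$, then $I=\m I$. If $\lambda(ag)=0$, then $\lambda$ kills $aJ+\m IJ=IJ$. In both cases $\lambda=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:tor}
Let $A$ be any ring, $E$ an $A$-module and $R:=A\propto E$. Suppose that some linear map $\lambda$ from $E$ to a nonzero $A$-algebra $C$ takes the value $1$. Then $\Tor_{n}^{R}(A,A)\neq0$ for all $n\geq0$, so $\wdim(R)=\infty$.
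\end{lemma}

\begin{proof}
Choose $e$ with $\lambda(e)=1$. The linear maps $A\to E$, $a\mapsto ae$, and $\lambda\colon E\to C$ induce ring homomorphisms $A[\eps]\to R\to C[\eps]$, and hence maps
\[\Tor_{n}^{A[\eps]}(A,A)\longrightarrow\Tor_{n}^{R}(A,A)\longrightarrow\Tor_{n}^{C[\eps]}(C,C).\]
The homomorphism $A[\eps]\to C[\eps]$ sends $\eps$ to $\eps$. So it defines a chain map from the free resolution
\[\cdots\xrightarrow{\ \eps\ }A[\eps]\xrightarrow{\ \eps\ }A[\eps]\longrightarrow A\longrightarrow0\]
to the analogous resolution of $C$ over $C[\eps]$. Tensoring these with $A$ and $C$, respectively, kills all differentials. The composite map on $\Tor_{n}$ is thus the structure map $A\to C$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $B$ is a domain, the regular elements of $R$ are those outside $N$.

(1) Suppose $R$ is Pr\"ufer or Gaussian, and let $0\neq a\in A$. By definition or by Lemma~\ref{l:two}, $aR+yR$ is invertible for every $y\in R$. The ideal $I:=aR+\eps R$ satisfies $I^{2}=aI$, so cancellation gives $I=aR$. Thus $\eps\in aR$, that is, $1\in aB$. Hence $K\subseteq B$. For $y\in A$, reduce an equation $(aR+yR)J=rR$, with $r\notin N$, modulo $N$. This shows that $aA+yA$ is invertible. Hence $A$ is Pr\"ufer.

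Conversely, suppose $A$ is Pr\"ufer and $K\subseteq B$. We claim that
\begin{equation}\tag{$*$}
\text{every finitely generated ideal $I\not\subseteq N$ of $R$ is invertible.}
\end{equation}
Indeed, $xN=N$ for each $x\notin N$, so an ideal not contained in $N$ contains $N$. Therefore $I=JR$, where $J\neq0$ is the image of $I$ in $A$. Choose an ideal $J'$ of $A$ with $JJ'=aA\neq0$. Then $I\cdot J'R=aR$, which proves $(*)$. So $R$ is Pr\"ufer. It is also Gaussian: for $f,g\in R[X]$, either one of the contents is invertible and Lemma~\ref{l:gauss} applies, or $c(fg)\subseteq c(f)c(g)\subseteq N^{2}=0$.

(2) Arithmetical rings are Pr\"ufer, so by (1) we may assume that $A$ is Pr\"ufer and $K\subseteq B$. By $(*)$, only the ideals inside $N$ matter: $R$ is arithmetical exactly when all finitely generated $A$-submodules of $B$ are locally cyclic. This holds if $B=K$, since these modules are then isomorphic to finitely generated ideals of $A$. It fails if there is $b\in B\setminus K$, since $A+Ab$ is then free of rank two.

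(3) Apply Lemma~\ref{l:tor} to the identity map of $B$.
\end{proof}

Lemma~\ref{l:tor} also has the following consequence, which is needed in the next section.

\begin{corollary}\label{c:wdim}
Let $E$ be a module over a ring $A$. If $E\neq\m E$ for some maximal ideal $\m$, then $\wdim(A\propto E)=\infty$.
\end{corollary}

\begin{proof}
The module $E$ maps onto the $A$-algebra $A/\m$.
\end{proof}

\begin{remark}\label{r:compare}
(1) In \cite{BKM}, the inclusion $K\subseteq B$ comes from the same ideal $aR+\eps R$. A generator is computed when $A$ is local, the Pr\"ufer property is shown to localize, and the localizations of $B$ are intersected. The equation $I^{2}=aI$ replaces these steps. The analysis of the total ring of quotients and the three appeals to \cite[Theorems 3.3 and 3.5]{BG} are no longer needed.

(2) The shortest earlier route to the Gaussian criterion that we know is Couchot's \cite[Section 2]{C}, which has the merit of covering all modules. It localizes, quotes Tsang's characterization of local Gaussian rings, and verifies Tsang's conditions by solving equations in the module. To obtain part (1) from it, one must still show that Gaussian domains are Pr\"ufer and treat the Pr\"ufer property of $R$ separately. The proof above treats both properties at once and needs no such characterization.

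(3) That each ideal is comparable with $N$ when $K\subseteq B$ is a known observation. It occurs in \cite{BKM}, where it serves for the Pr\"ufer property, and in \cite[Section 4]{C}, and it underlies the $\phi$-Pr\"ufer rings of Anderson and Badawi \cite{AB}.

(4) For the weak dimension, \cite{BKM} localizes, chooses a basis, computes a syzygy, and combines a flatness criterion with dimension shifting. Lemma~\ref{l:tor} uses only the familiar periodic resolution over the dual numbers. It adapts the standard device of detecting homology on an algebra retract (cf.\ \cite{He}). For the general homological theory of trivial extensions, see \cite{FGR}.
\end{remark}

\section{Extensions by a vector space over the residue field}\label{s:3}

This section proves \cite[Theorem 3.1]{BKM} in a stronger form. There, the weak dimension is shown to exceed one, and to be infinite provided the maximal ideal of $A$ has a minimal generating set. When $A$ is Gaussian, the proviso can be dropped by means of the Bazzoni--Glaz conjecture, proved by Donadze and Thomas \cite{DT}. Corollary~\ref{c:wdim} removes it for every $A$.

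\begin{thm}\label{t:local}
Suppose $A$ is local with maximal ideal $M$ and residue field $k$. Let $E\neq0$ be a $k$-vector space and put $R:=A\propto E$.
\begin{enumerate}
\item Every regular element of $R$ is a unit; in particular, $R$ is Pr\"ufer.
\item $R$ is Gaussian exactly when $A$ is.
\item $R$ is arithmetical exactly when $A=k$ and $\dim_{k}E=1$.
\item The weak global dimension of $R$ is infinite.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The ring $R$ is local, and its maximal ideal $P:=M+N$ annihilates $N\neq0$.

(2) The content formula passes from $R$ to its quotient $A$. Conversely, let $A$ be Gaussian, and let $F,G\in R[X]$ have images $f,g\in A[X]$. By Lemma~\ref{l:gauss}, we may assume $F,G\in P[X]$. Since $PN=0$, a product of two elements of $P$ equals the product of their components in $A$. So $FG=fg$ and $c(F)c(G)=c(f)c(g)R=c(fg)R=c(FG)$.

(3) The ring $k[\eps]$ is a principal ideal ring. Conversely, let $R$ be arithmetical. By Nakayama's lemma, a direct sum of two nonzero principal ideals of $R$ cannot be principal, so any two such ideals intersect nontrivially. For $a\in M$ we have $aR\cap N=0$, whence $M=0$. Likewise $E$ cannot contain two distinct lines.

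(4) This is a case of Corollary~\ref{c:wdim}.
\end{proof}

The following ring is covered by part (4), but is neither Gaussian nor subject to the proviso of \cite{BKM}.

\begin{example}
Let $k$ be a field, and let $(A,M)$ be the localization of $k[x^{1/n},y^{1/n}:n\geq1]$ at the ideal generated by all the $x^{1/n}$ and $y^{1/n}$. Then $R:=A\propto k$ has infinite weak dimension. A minimal generating set of $M$ would be linearly independent modulo $M^{2}$, so none exists, as $M=M^{2}\neq0$. Moreover, neither of $x,y$ divides the other, so $(x,y)$ is not invertible. By Lemma~\ref{l:two}, $A$ is not Gaussian, and hence neither is $R$.
\end{example}

\section{Contents of Gaussian polynomials}\label{s:4}

Kaplansky's conjecture asserts that a nonzero Gaussian polynomial over a domain has invertible content. After work of Glaz and Vasconcelos \cite{GV} and of Heinzer and Huneke \cite{HH} in the Noetherian case, it was proved by Loper and Roitman \cite{LR}. Lucas \cite{Lu} extended it to polynomials with regular content over any ring.

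Following \cite{BKM}, call a ring \emph{pseudo-arithmetical} if the content of each Gaussian polynomial over it is locally principal. The remaining result is \cite[Theorem 4.2]{BKM}.

\begin{thm}[Bakkari--Kabbaj--Mahdou]\label{t:pseudo}
\mbox{}
\begin{enumerate}
\item If $A$ is a domain with quotient field $K$, then $A\propto K$ is pseudo-arithmetical.
\item If $A$ is a subring of a ring $B$ and $A\propto B$ is pseudo-arithmetical, then $A$ is pseudo-arithmetical.
\end{enumerate}
\end{thm}

We first prove the theorem of Loper, Roitman and Lucas. The first paragraph of the proof is taken from \cite{LR}, and the idea of counting generators of the powers of the content goes back to \cite{GV}. Loper and Roitman continue through prestable ideals and the integral closure. A comparison of ranks takes the place of that part, and it works equally well with zerodivisors.

\begin{lemma}[Loper--Roitman, Lucas]\label{l:LRL}
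If $f\in T[X]$ is Gaussian and $I:=c(f)$ contains a regular element $a$, then $I$ is invertible.
\end{lemma}

\begin{proof}
Let $d:=\deg f$. The product of the Gaussian polynomials $f(X)$ and $f(-X)$ is Gaussian. It has the form $f_{1}(X^{2})$, where $\deg f_{1}\leq d$ and $c(f_{1})=I^{2}$. Multiplying it by polynomials in $X^{2}$ shows that $f_{1}$ is Gaussian. By iteration, $I^{n}$ can be generated by $d+1$ elements whenever $n$ is a power of $2$.

Fix a maximal ideal $\m$, and put $k:=T/\m$ and $V_{n}:=I^{n}/\m I^{n}$. The graded $k$-algebra $V:=\bigoplus_{n\geq0}V_{n}$ is generated by the finite-dimensional space $V_{1}$, so it is Noetherian. The annihilator of $V_{1}$ in $V$ is therefore a finitely generated module over $V/V_{1}V=k$. Hence there is $n_{0}$ such that it meets $V_{n}$ trivially for all $n\geq n_{0}$. For such $n$, multiplication by $f$ induces an injective map of free $k[X]$-modules
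\[\mu_{n}\colon V_{n}[X]\longrightarrow V_{n+1}[X].\]
Indeed, if $g\in I^{n}[X]$ and $fg\in(\m I^{n+1})[X]$, then $Ic(g)=c(fg)\subseteq\m I^{n+1}$. So the classes in $V_{n}$ of the coefficients of $g$ annihilate $V_{1}$, and thus vanish.

It follows that $\dim_{k}V_{n}$ is nondecreasing for $n\geq n_{0}$. It is at most $d+1$ infinitely often, so it is eventually constant. Thus we can fix $n$ such that $\mu_{n}$ becomes bijective over $k(X)$. Now $k(X)$ is the residue field of $T[X]$ at the prime $\m[X]$. By Nakayama's lemma, the finitely generated $T[X]$-module $I^{n+1}[X]/fI^{n}[X]$ vanishes when localized at this prime. In particular,
\[a^{n+1}h=fg\qquad\text{for some } g,h\in T[X]\text{ with }h\notin\m[X].\]
Taking contents gives $c(h)=I\cdot a^{-n-1}c(g)$. So $a^{-n-1}c(g)\subseteq I^{-1}$ and $c(h)\subseteq II^{-1}$, whence $II^{-1}\not\subseteq\m$. As $\m$ was arbitrary, $II^{-1}=T$.
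\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pseudo}]
Let $A\subseteq B$ be rings, $R:=A\propto B$ and $f\in A[X]$. If $G\in R[X]$ has image $g\in A[X]$, then
\[c(f\eps\cdot G)=c(fg)\eps\qquad\text{and}\qquad c(f\eps)c(G)=c(f)c(g)\eps,\]
where the contents on the right-hand sides are taken in $A$. So $f\eps$ is Gaussian over $R$ exactly when $f$ is Gaussian over $A$. Also, $c(f\eps)=c(f)\eps$ is locally principal exactly when $c(f)$ is. This proves (2).

For (1), take $B=K$ and let $F\in R[X]$ be nonzero and Gaussian. If $c(F)\not\subseteq N$, then $c(F)$ is regular, hence invertible by Lemma~\ref{l:LRL}. Otherwise, clearing denominators gives $aF=f\eps$ with $0\neq a\in A$ and $0\neq f\in A[X]$. Since $aF$ is Gaussian, so is $f$, and $c(f)$ is invertible by Lemma~\ref{l:LRL}. Hence $c(F)\cong a\,c(F)=c(f)\eps$ is locally principal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} D. D. Anderson and M. Winders, Idealization of a module, J. Commut. Algebra 1 (2009) 3--56.
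\bibitem{AB} D. F. Anderson and A. Badawi, On $\phi$-Pr\"ufer rings and $\phi$-Bezout rings, Houston J. Math. 30 (2004) 331--343.
\bibitem{BKM} C. Bakkari, S. Kabbaj and N. Mahdou, Trivial extensions defined by Pr\"ufer conditions, J. Pure Appl. Algebra 214 (2010) 53--60; numbering as in arXiv:0808.0275.
\bibitem{BG} S. Bazzoni and S. Glaz, Gaussian properties of total rings of quotients, J. Algebra 310 (2007) 180--193.
\bibitem{C} F. Couchot, Gaussian trivial ring extensions and fqp-rings, Comm. Algebra 43 (2015) 2863--2874; numbering as in arXiv:1507.02248.
\bibitem{DT} G. Donadze and V. Z. Thomas, Bazzoni--Glaz conjecture, J. Algebra 420 (2014) 141--160.
\bibitem{FGR} R. M. Fossum, P. A. Griffith and I. Reiten, Trivial Extensions of Abelian Categories, Lecture Notes in Mathematics 456, Springer-Verlag, Berlin, 1975.
\bibitem{Gi} R. Gilmer, Multiplicative Ideal Theory, Marcel Dekker, New York, 1972.
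\bibitem{GV} S. Glaz and W. V. Vasconcelos, The content of Gaussian polynomials, J. Algebra 202 (1998) 1--9.
\bibitem{HH} W. Heinzer and C. Huneke, Gaussian polynomials and content ideals, Proc. Amer. Math. Soc. 125 (1997) 739--745.
\bibitem{He} J. Herzog, Algebra retracts and Poincar\'e-series, Manuscripta Math. 21 (1977) 307--314.
\bibitem{H} J. A. Huckaba, Commutative Rings with Zero Divisors, Marcel Dekker, New York, 1988.
\bibitem{LR} K. A. Loper and M. Roitman, The content of a Gaussian polynomial is invertible, Proc. Amer. Math. Soc. 133 (2005) 1267--1271.
\bibitem{Lu} T. G. Lucas, Gaussian polynomials and invertibility, Proc. Amer. Math. Soc. 133 (2005) 1881--1886.
\bibitem{T} H. Tsang, Gauss's Lemma, Ph.D. thesis, University of Chicago, 1965.
\end{thebibliography}

\end{document}
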